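\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarkx}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkx}}{\hfill$\Diamond$\end{remarkx}}
\newcommand{\step}[2]{\textbf{Step #1: #2}}

\newcommand{\QCoh}{\operatorname{\textsc{Qcoh}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bN}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
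\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\title[Null sequences and the reconstruction of schemes]{Null sequences and the reconstruction of schemes\\ from quasi-coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quasi-separated scheme can be reconstructed from its abelian category of quasi-coherent sheaves, by a theorem of Gabriel, Rosenberg and Gabber. We show that an arbitrary scheme cannot. Over any discrete valuation ring, and so over any field, there are continuum many pairwise non-isomorphic schemes, each of dimension one and covered by two affine opens, whose categories of quasi-coherent sheaves are all equivalent. The equivalences are built from sequences of scalars tending to zero. The same construction gives a reduced scheme whose category has an autoequivalence that is not induced by an automorphism and a line bundle. In the positive direction, we prove that two reduced schemes with equivalent categories are isomorphic, with no separation or finiteness hypothesis.
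\end{abstract}

\maketitle

\section{Introduction}

Fix a discrete valuation ring $D$, with uniformizer $t$ and fraction field $K$. To obtain schemes over a given field $k$, take $D=k[t]_{(t)}$. For a scheme $X$, we write $\QCoh(X)$ for the abelian category of quasi-coherent $\cO_X$-modules, and we disregard its tensor product unless we say otherwise.

A basic principle of noncommutative algebraic geometry is that nothing is lost in passing from $X$ to $\QCoh(X)$. In its strongest form, the principle says that the only equivalences between such categories are the evident ones:

\begin{definition}
An equivalence $\QCoh(X)\to\QCoh(Y)$ is \emph{geometric} if it is isomorphic to $L\otimes f^*(-)$ for some isomorphism $f:Y\to X$ and some line bundle $L$ on $Y$.
\end{definition}

\begin{theorem}[Gabriel, Rosenberg, Gabber; see \cite{Bra}]\label{thm.GRG}
If $X$ and $Y$ are quasi-separated, then every equivalence $\QCoh(X)\to\QCoh(Y)$ is geometric. In particular, if there is such an equivalence, then $X\cong Y$.\qed
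\end{theorem}

Gabriel \cite{Gab} reconstructed noetherian schemes, and Rosenberg \cite{Ros} stated a reconstruction theorem for arbitrary schemes. Gabber's proof, written up by Brandenburg \cite{Bra} together with the description of all equivalences, assumes that the schemes are quasi-separated. So do the versions for twisted sheaves \cite{Ant} and for algebraic spaces \cite{CG}. The hypothesis ensures that pushing forward from an affine open subscheme preserves quasi-coherence. As far as we are aware, it has remained open whether the hypothesis is needed for the theorem or only for its proof. Our main result is that it is needed for the theorem:

\begin{theorem}\label{thm.main}
There is a family of $D$-schemes $X_S$, indexed by the subsets $S\subseteq\bN$, with the following properties.
\begin{enumerate}
\item Each $X_S$ is one-dimensional and is the union of two affine open subschemes. Its nilradical has square zero.
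\item For all $S$ and $S'$ there is a $D$-linear equivalence $\QCoh(X_S)\simeq\QCoh(X_{S'})$ that takes $\cO_{X_S}$ to $\cO_{X_{S'}}$.
\item If $X_S\cong X_{S'}$ as schemes, then $S$ and $S'$ differ by a finite set. Moreover, $X_\emptyset$ has a point of which no open neighborhood is isomorphic to an open subscheme of $X_\bN$.
\end{enumerate}
\end{theorem}

Thus a single abelian category is the category of quasi-coherent sheaves on $2^{\aleph_0}$ different quasi-compact schemes, and it does not determine them even locally. The first assertion of Theorem~\ref{thm.GRG} already fails in the absence of nilpotents:

\begin{theorem}\label{thm.auto}
There is a reduced one-dimensional $D$-scheme $Z$, the union of two affine open subschemes, such that $\QCoh(Z)$ has a $D$-linear autoequivalence that is not geometric.
\end{theorem}

We prove Theorems~\ref{thm.main} and~\ref{thm.auto} in Section~\ref{sec.non}, after some recollections in Section~\ref{sec.rec}. The idea comes from the work of Brandenburg, Chirvasitu and Johnson-Freyd on reflexivity \cite[Section~4]{BCJ}, and is in the spirit of Specker's theorem \cite{Spe}. They observe that in an inverse limit of module categories, a sequence of scalars tending to zero defines a morphism $A\to A^{\oplus\bN}$ out of the regular module, even when infinitely many of its terms are nonzero. They use such morphisms to constrain the functors out of the limit, and deduce a reconstruction theorem for affine ind-schemes.

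We use null sequences to produce functors instead. Suppose that two affine charts meet in an open set that is not quasi-compact, so that sheaves on the overlap form an infinite inverse limit. A section on one chart may agree with a section on the other wherever $t$ is invertible, and still differ from it on the overlap by torsion of unbounded order. This discrepancy is well defined only after inverting $t$, but multiplication by a null sequence clears its denominators. Adding the result to the gluing data on one chart turns every sheaf into a new sheaf. In a suitable example it turns the structure sheaf into the structure sheaf of a different scheme.

Section~\ref{sec.red} concerns the information that does survive. Say that the nilradical of a scheme is \emph{locally nilpotent} if every point has a neighborhood on which some power of the nilradical vanishes. There we prove:

\begin{theorem}\label{thm.red}
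Let $X$ and $Y$ be any schemes whose nilradicals are locally nilpotent. Every equivalence $\QCoh(X)\simeq\QCoh(Y)$ induces an isomorphism $X_\red\cong Y_\red$.
\end{theorem}

In particular, the nilpotents in Theorem~\ref{thm.main} cannot be avoided:

\begin{corollary}
Two reduced schemes are isomorphic if and only if their categories of quasi-coherent sheaves are equivalent.\qed
\end{corollary}

We do not know whether the hypothesis on nilradicals can be removed from Theorem~\ref{thm.red}. Our equivalences do not respect tensor products, so we also leave open whether an arbitrary scheme is determined by the \emph{symmetric monoidal} category $\QCoh(X)$; see \cite{BC} for the quasi-compact quasi-separated case.

\section{Recollections on quasi-coherent sheaves}\label{sec.rec}

All rings are commutative. We write $\bN=\{1,2,\dots\}$, and ``almost all'' means ``all but finitely many''.

We use the following standard facts, which hold for all schemes \cite{Stacks}. Kernels, cokernels, direct sums and tensor products of quasi-coherent sheaves are quasi-coherent, and these operations commute with restriction to open subschemes. Quasi-coherent sheaves glue along open covers. Pushforward along an affine morphism preserves quasi-coherence and direct sums. Every closed subset has a unique structure of reduced closed subscheme, and this structure is compatible with restriction to open subschemes.

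For $x\in X$, let $\kappa(x)$ be the residue field and $i_x:\Spec\kappa(x)\to X$ the canonical morphism. We write $M(x)=i_x^*M$ for the fiber of a sheaf $M$.

\begin{lemma}\label{lem.residue}
Let $X$ be a scheme and $x\in X$.
\begin{enumerate}
\item The sheaf $\cK_x=i_{x*}\kappa(x)$ is quasi-coherent, and $\hom(M,\cK_x)$ is the $\kappa(x)$-linear dual of $M(x)$.
\item The functor $i_{x*}$ identifies $\kappa(x)$-vector spaces with the full subcategory of direct sums of copies of $\cK_x$. In particular $\operatorname{End}(\cK_x)=\kappa(x)$.
\item If $x'\neq x$, then $\hom(\cK_{x'},\cK_x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The preimage under $i_x$ of an open set is either $\Spec\kappa(x)$ or empty, so $i_x$ is affine. The description of $\hom(M,\cK_x)$ is the adjunction between $i_x^*$ and $i_{x*}$. For primes $\mathfrak p,\mathfrak p'$ of a ring $A$, the tensor product $\kappa(\mathfrak p')\otimes_A\kappa(\mathfrak p)$ is $\kappa(\mathfrak p)$ if $\mathfrak p=\mathfrak p'$ and is zero otherwise. Computing in an affine neighborhood of $x$, we get $i_x^*i_{x*}\cong\id$, and $i_x^*\cK_{x'}=0$ for $x'\neq x$. This gives (2) and (3).
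\end{proof}

Our examples are glued from spectra of rings of convergent sequences.

\begin{definition}
For a sequence $M_\bullet=(M_n)_{n\in\bN}$ of abelian groups, put
\[
\Pi M_\bullet=\prod_n M_n\Big/\bigoplus_n M_n .
\]
We omit the bullet for a constant sequence. If the $M_n$ are modules over a ring $B$, then $\Pi M_\bullet$ is a module over $\Pi B$.

Let $E$ and $B$ be $D$-algebras, and let $\alpha=(\alpha_n)$ be a sequence of $D$-algebra homomorphisms $E\to B$. We also write $\alpha$ for the resulting homomorphism $E\to\Pi B$. Define
\[
A_\alpha=\Bigl\{\bigl(e,(b_n)\bigr)\in E\times\prod_nB \;:\; b_n=\alpha_n(e)\text{ for almost all }n\Bigr\}.
\]
Let $\epsilon_n\in A_\alpha$ be the idempotent with $b_n=1$ and all other entries zero. Then $\epsilon_nA_\alpha=B$ and $A_\alpha/(\epsilon_1,\epsilon_2,\dots)=E$.
\end{definition}

The next lemma is an instance of Pierce's description of modules as sheaves on a Boolean space \cite{Pie}, here $\bN\cup\{\infty\}$. We include the proof.

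\begin{lemma}\label{lem.triples}\mbox{}
\begin{enumerate}
\item The category of $A_\alpha$-modules is equivalent to the category of triples $(M_\bullet,P,a)$, where $M_\bullet$ is a sequence of $B$-modules, $P$ is an $E$-module, and $a:P\to\Pi M_\bullet$ is an additive map with $a(ep)=\alpha(e)a(p)$.
\item We have $A_\alpha[t^{-1}]=A_{\alpha[t^{-1}]}$. Inverting $t$ takes $(M_\bullet,P,a)$ to $(M_\bullet[t^{-1}],P[t^{-1}],\bar a)$, where $\bar a$ is the $K$-linear extension of $P\to\Pi M_\bullet\to\Pi(M_\bullet[t^{-1}])$.
\item As a set, $\Spec A_\alpha$ is the disjoint union of the open subschemes $\Spec\epsilon_nA_\alpha\cong\Spec B$ and the closed subscheme $\Spec E$.
\item Suppose that $B$ and $E$ are local, and let $w_n$ and $o$ be the closed points of the subschemes in (3). The sheaf associated to $(M_\bullet,P,a)$ has stalk $M_n$ at $w_n$ and stalk $P$ at $o$. Every neighborhood of $o$ contains almost all $w_n$. If a section near $o$ has germ $p$ at $o$, then its germs at the $w_n$ represent $a(p)$.
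\end{enumerate}
\end{lemma}

\begin{proof}
Given a module $M$, put $M_n=\epsilon_nM$. The sum of these submodules is direct, and we let $P=M/\bigoplus M_n$. The map $M\to\prod M_n$, $m\mapsto(\epsilon_nm)$, restricts to the inclusion on $\bigoplus M_n$, and so induces $a$. Conversely, a triple gives the $A_\alpha$-module $P\times_{\Pi M_\bullet}\prod M_n$, whose triple is the given one. The natural map $M\to P\times_{\Pi M_\bullet}\prod M_n$ is a morphism of extensions of $P$ by $\bigoplus M_n$, hence an isomorphism. This proves (1).

As a $D$-module, $A_\alpha$ is the direct sum of $\bigoplus_nB$ and the copy of $E$ embedded by $e\mapsto(e,(\alpha_n(e)))$. This gives the first assertion of (2). The second holds because the formation of $M_n$ and $P$ commutes with localization. For (3), a prime ideal either omits exactly one of the orthogonal idempotents $\epsilon_n$ or contains them all.

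Localizing at $w_n$ inverts $\epsilon_n$. Localizing at $o$ inverts every $1-\epsilon_n$, and so kills $\bigoplus M_n$. Since $B$ and $E$ are local, the stalks are as stated. If $g=(e,(b_n))$ does not vanish at $o$, then $e$ is a unit, and hence so is almost every $b_n$. Thus $g$ is invertible at almost all $w_n$. The last assertion of (4) holds for global sections $m$ by the definition of $a$, and for fractions $m/g$ by linearity.
\end{proof}

\section{Nonreconstruction}\label{sec.non}

The goal of this section is Proposition~\ref{pr.equiv}, from which Theorems~\ref{thm.main} and~\ref{thm.auto} will follow. From now on we put
\[
Q=K/D,\qquad B=D\oplus Q,\qquad E=D[y]/(y^2),
\]
where $Q$ is an ideal of square zero in $B$. Both $B$ and $E$ are one-dimensional local rings, and $B[t^{-1}]=K$. For a $B$-module $M$, let $M^\tor$ be the submodule of elements killed by a power of $t$. Since $Q$ is divisible by $t$, we have
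\begin{equation}\label{eq.kill}
Q\cdot M^\tor=0 .
\end{equation}
Indeed, if $t^jm=0$ and $c\in Q$, write $c=t^jc'$; then $cm=c't^jm=0$.

\begin{definition}\label{defn.X}
For a sequence $q=(q_n)$ in $Q$, let $\alpha_n:E\to B$ be the $D$-algebra homomorphism with $y\mapsto q_n$, and put $U_q=\Spec A_\alpha$.

The complement of $o$ in $U_q$ is covered by the locus where $t$ is invertible and the pairwise disjoint open subschemes $\Spec\epsilon_nA_\alpha=\Spec B$. The former meets each of the latter in $\Spec K$. The homomorphisms $\alpha_n[t^{-1}]$ all send $y$ to $0$, so by Lemma~\ref{lem.triples}(2) these charts and their overlaps do not depend on $q$. We may therefore identify all the schemes $U_q\smallsetminus\{o\}$ with a single scheme $W$.

For two sequences $q$ and $q'$, let $X_{q,q'}$ be the scheme obtained by gluing $U_q$ and $U_{q'}$ along $W$. We write $o\in U_q$ and $o'\in U_{q'}$ for its two points outside $W$.
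\end{definition}

The scheme $X_{q,q'}$ is one-dimensional, and its nilradical has square zero. It is not quasi-separated, because the given cover of $W$ has no finite subcover.

\begin{lemma}\label{lem.data}
The category $\QCoh(X_{q,q'})$ is equivalent to the category of tuples $(M_\bullet,P,a,P',a',\varphi)$ consisting of:
\begin{itemize}
\item a sequence $M_\bullet$ of $B$-modules and two $E$-modules $P$ and $P'$;
\item $D$-linear maps $a:P\to\Pi M_\bullet$ and $a':P'\to\Pi M_\bullet$ with $a(yp)=q\,a(p)$ and $a'(yp')=q'a'(p')$;
\item an $E$-linear isomorphism $\varphi:P'[t^{-1}]\to P[t^{-1}]$.
\end{itemize}
These are subject to the condition that the \emph{discrepancy}
\[
d=a[t^{-1}]\circ\varphi-a'[t^{-1}]\;:\;P'[t^{-1}]\longrightarrow(\Pi M_\bullet)[t^{-1}]
\]
take values in $(\Pi M_\bullet^\tor)[t^{-1}]$. Morphisms are families of module homomorphisms on the $M_n$, $P$ and $P'$ that commute with $a$, $a'$ and $\varphi$.
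\end{lemma}

\begin{proof}
A quasi-coherent sheaf on $X_{q,q'}$ consists of one on $U_q$, one on $U_{q'}$, and an isomorphism between their restrictions to $W$. By Lemma~\ref{lem.triples}(1), the first two are triples $(M_\bullet,P,a)$ and $(M'_\bullet,P',a')$.

An isomorphism over $W$ restricts to an isomorphism over each copy of $\Spec B$, and we use these to identify $M'_n$ with $M_n$. What remains is an isomorphism over the locus where $t$ is invertible that induces the identity on each $M_n[t^{-1}]$. By Lemma~\ref{lem.triples}(2), this is an isomorphism $\varphi$ with $\bar a\varphi=\bar a'$. The last equation says that $d$ takes values in the kernel of
\[
(\Pi M_\bullet)[t^{-1}]\longrightarrow\Pi\bigl(M_\bullet[t^{-1}]\bigr).
\]
Since $\Pi$ and localization are exact, this kernel is $(\Pi M_\bullet^\tor)[t^{-1}]$.
\end{proof}

The kernel in the proof is nonzero as soon as the torsion in the $M_n$ has unbounded order along infinitely many $n$. So a sheaf can have a nonzero discrepancy. To make use of it, we need to return from $(\Pi M_\bullet)[t^{-1}]$ to $\Pi M_\bullet$.

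\begin{definition}
A \emph{null sequence} is a sequence $r=(r_n)$ in $tD$ such that, for every $j$, almost all $r_n$ lie in $t^jD$. For such $r$ and any $j\geq0$, the elements $r_nt^{-j}$ lie in $D$ for almost all $n$, and so define an element $r/t^j\in\Pi D$.
\end{definition}

\begin{lemma}\label{lem.rho}
Let $r$ be a null sequence and $M_\bullet$ a sequence of $B$-modules. The formula $\rho_r(m/t^j)=(r/t^j)\,m$ defines a $\Pi B$-linear map
\[
\rho_r:(\Pi M_\bullet)[t^{-1}]\longrightarrow\Pi M_\bullet,
\]
natural in $M_\bullet$ and $\Pi D$-linear in $r$. Both of its composites with the localization map $\Pi M_\bullet\to(\Pi M_\bullet)[t^{-1}]$ are multiplication by $r$.
\end{lemma}

\begin{proof}
The module $(\Pi M_\bullet)[t^{-1}]$ is the colimit of the sequence $\Pi M_\bullet\xrightarrow{t}\Pi M_\bullet\xrightarrow{t}\cdots$. Since $t\cdot(r/t^{j+1})=r/t^j$ in $\Pi D$, the multiplications by the elements $r/t^j$ form a cocone on this sequence. Thus $\rho_r$ is well defined. Linearity and naturality are clear from the formula, and the assertion about composites follows from $t^j\cdot(r/t^j)=r$.
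\end{proof}

\begin{remark}
A null sequence acts with finite support on any sequence of elements killed by a fixed power of $t$. This is the property that makes it a morphism $A\to A^{\oplus\bN}$ in the inverse limit of the categories of $D/t^i$-modules, as in \cite[Section~4]{BCJ}.

Null sequences are exactly what is needed here. Let $\theta:(\Pi M_\bullet)[t^{-1}]\to\Pi M_\bullet$ be any $D$-linear transformation, natural in sequences of $D$-modules. It is determined by its values on the elements $t^{-j}\in(\Pi D)[t^{-1}]$. The element $\theta(1)\in\Pi D$ is divisible by every power of $t$, so it is represented by a null sequence $r$. As $\Pi D$ is torsion-free, $\theta=\rho_r$.
\end{remark}

\begin{proposition}\label{pr.equiv}
Let $q$ and $q'$ be sequences in $Q$, let $r$ be a null sequence, and put $q''=q'+r(q-q')$. There is a $D$-linear equivalence
\[
\Phi_r:\QCoh(X_{q,q'})\longrightarrow\QCoh(X_{q,q''}),\qquad
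(M_\bullet,P,a,P',a',\varphi)\longmapsto(M_\bullet,P,a,P',a'',\varphi),
\]
where $a''(p)=a'(p)+\rho_r\bigl(d(p)\bigr)$ for $p\in P'$. It takes the structure sheaf to the structure sheaf.
\end{proposition}

Here and below, we suppress localization maps from the notation.

\begin{proof}
The map $a''$ is $D$-linear. By the naturality of $\rho_r$, the difference $a''-a'$ takes values in $\Pi M_\bullet^\tor$. By \eqref{eq.kill}, the ideal $\Pi Q\subseteq\Pi B$ kills both $\Pi M_\bullet^\tor$ and its localization.

\step{1}{We have $a''(yp)=q''a''(p)$.}

In $(\Pi M_\bullet)[t^{-1}]$ we compute
\[
d(yp)=q\,a(\varphi p)-q'a'(p)=(q-q')\,a'(p)+q\,d(p)=(q-q')\,a'(p),
\]
since $q$ kills $d(p)$. The right-hand side comes from $\Pi M_\bullet$. Lemma~\ref{lem.rho} therefore gives $\rho_r(d(yp))=r(q-q')\,a'(p)$ in $\Pi M_\bullet$. Hence
\[
a''(yp)=q'a'(p)+r(q-q')\,a'(p)=q''a'(p)=q''a''(p),
\]
where the last equality holds because $q''$ kills $a''(p)-a'(p)$.

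\step{2}{The formula defines a functor.}

By Lemma~\ref{lem.rho}, we have $a''[t^{-1}]=a'[t^{-1}]+rd$. The discrepancy of the new tuple is thus
\begin{equation}\label{eq.newd}
d''=(1-r)\,d,
\end{equation}
which again takes values in $(\Pi M^\tor_\bullet)[t^{-1}]$. Together with Step 1, this shows that the new tuple is a sheaf on $X_{q,q''}$. A morphism of tuples commutes with $d$ and with $\rho_r$, and so also with $a''$. We let $\Phi_r$ act as the identity on the homomorphisms that make up a morphism. It is then a $D$-linear functor.

\step{3}{The functor $\Phi_r$ is an equivalence.}

Let $s$ be another null sequence. By \eqref{eq.newd}, the composite $\Phi_s\Phi_r$ replaces $a'$ with
\[
a'+\rho_r\,d+\rho_s\,(1-r)d=a'+\rho_{r+s-rs}\,d .
\]
It replaces $q'$ with $q''+s(q-q'')=q'+(r+s-rs)(q-q')$. Hence $\Phi_s\Phi_r=\Phi_{r+s-rs}$. Each $1-r_n$ is a unit, and $s=-r/(1-r)$ is a null sequence with $r+s-rs=0$. Since $\Phi_0$ is the identity and $r+s-rs$ is symmetric in $r$ and $s$, the functors $\Phi_r$ and $\Phi_s$ are mutually inverse.

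\step{4}{The functor $\Phi_r$ preserves the structure sheaf.}

The structure sheaf of $X_{q,q'}$ has $M_n=B$, $P=P'=E$ and $\varphi=\id$. For $c_0,c_1\in D$, its two maps are
\[
a(c_0+c_1y)=c_0+c_1q,\qquad a'(c_0+c_1y)=c_0+c_1q'.
\]
Thus $d(c_0+c_1y)=c_1(q-q')$, and $a''(c_0+c_1y)=c_0+c_1q''$. This is the structure sheaf of $X_{q,q''}$.
\end{proof}

Note that $\Phi_r$ changes none of the stalks of a sheaf. It changes only the way in which the stalk at $o'$ is attached to the stalks at the $w_n$. An isomorphism of schemes, on the other hand, must respect this attachment.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
For $S\subseteq\bN$, define
\[
q_n=t^{-2n}\in Q,\qquad
r^S_n=\begin{cases}t^n&\text{if }n\in S,\\0&\text{if }n\notin S,\end{cases}
\qquad X_S=X_{q,\,r^Sq}.
\]
Part (1) was noted after Definition~\ref{defn.X}. The sequence $r^S$ is null, so Proposition~\ref{pr.equiv} with $q'=0$ gives a $D$-linear equivalence $\QCoh(X_\emptyset)\simeq\QCoh(X_S)$ preserving structure sheaves. This proves (2).

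For (3), observe that the points of $X_S$ with one-dimensional local ring are $o$, $o'$ and the $w_n$. At $o$ and $o'$ the local ring is $E$, whose nilradical is principal. At $w_n$ it is $B$, whose nilradical $Q$ is not. So both $\{o,o'\}$ and $\{w_n\}$ are characterized by their local rings.

Let $z$ be $o$ or $o'$, and choose a function $\sigma$ near $z$ whose germ generates the nilradical of $\cO_z$. For almost all $n$, let $\ell_z(w_n)$ be the length of the ideal of $\cO_{w_n}$ generated by $\sigma$. Any two choices of $\sigma$ differ by a unit on some neighborhood of $z$. By Lemma~\ref{lem.triples}(4), the function $\ell_z$ is therefore well defined up to finitely many values, and depends only on an arbitrarily small neighborhood of $z$. Taking $\sigma$ with germ $y$ and using the same lemma, we find that for almost all $n$,
\[
\ell_o(w_n)=2n,\qquad
\ell_{o'}(w_n)=\begin{cases}n&\text{if }n\in S,\\0&\text{if }n\notin S.\end{cases}
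\]

Now let $g:X_S\to X_{S'}$ be an isomorphism of schemes. It permutes $\{o,o'\}$, it sends $w_n$ to $w_{\pi(n)}$ for some permutation $\pi$ of $\bN$, and it respects the functions $\ell_z$. Since $\ell_o>\ell_{o'}$ almost everywhere on both schemes, $g$ cannot exchange $o$ and $o'$. Comparing the functions $\ell_o$ shows that $\pi(n)=n$ for almost all $n$. Comparing the functions $\ell_{o'}$ then shows that $S$ and $S'$ differ by a finite set.

Finally, suppose that a neighborhood of $o'\in X_\emptyset$ admits an open immersion into $X_\bN$. It sends $o'$ to $o$ or $o'$, and it sends almost all $w_n$ to distinct points $w_m$. But $\ell_{o'}$ vanishes almost everywhere on $X_\emptyset$, whereas $\ell_o$ and $\ell_{o'}$ are both positive almost everywhere on $X_\bN$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.auto}]
Let $Z=(X_{0,0})_\red$. It consists of two copies of the spectrum of the ring of eventually constant sequences in $D$, glued along the complement of a closed point.

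The category $\QCoh(Z)$ is the full subcategory of $\QCoh(X_{0,0})$ on the tuples for which $Q$ kills every $M_n$ and $y$ kills $P$ and $P'$. Take $r_n=t^n$. The autoequivalence $\Phi_r$ of $\QCoh(X_{0,0})$ and its inverse preserve these conditions, so $\Phi_r$ restricts to an autoequivalence $\Phi$ of $\QCoh(Z)$. The sheaf $\cO_Z$ has discrepancy zero, and so $\Phi(\cO_Z)=\cO_Z$. If $\Phi$ were isomorphic to $L\otimes f^*(-)$, then $L$ would be trivial, and we would have $\Phi(\cG\otimes\cG)\cong\Phi(\cG)\otimes\Phi(\cG)$ for every $\cG$.

For a sequence $c$ in $D$, let $\cG_c\in\QCoh(Z)$ be the tuple with
\[
M_n=D/t^{2n},\qquad P=P'=D,\qquad a(1)=1,\qquad a'(1)=c,\qquad \varphi=\id .
\]
The condition on its discrepancy is automatic, since each $M_n$ is torsion. By Lemma~\ref{lem.triples}(4), we have $\cG_c\otimes\cG_c\cong\cG_{c^2}$. The discrepancy of $\cG_0$ satisfies $d(1)=1$, so $\Phi(\cG_0)=\cG_r$. Since $r_n^2$ kills $M_n$, we get
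\[
\Phi(\cG_0\otimes\cG_0)\cong\cG_r,\qquad\Phi(\cG_0)\otimes\Phi(\cG_0)\cong\cG_{r^2}=\cG_0 .
\]
The map $a'$ is zero for $\cG_0$ and nonzero for $\cG_r$, so these sheaves are not isomorphic. Hence $\Phi$ is not geometric.
\end{proof}

\begin{remark}
The same computation explains the choice of $Q$. The discrepancy of a tensor product contains a term that is bilinear in the discrepancies of the two factors. Rescaling the factors by $r$ rescales that term by $r^2$, which is why $\Phi_r$ is not monoidal. When one of the factors is the structure sheaf, acting on a module, the corresponding term is $q\,d(p)$ in Step 1 of the proof of Proposition~\ref{pr.equiv}. It vanishes because $Q$ is divisible.
\end{remark}

\section{Reconstruction of reduced schemes}\label{sec.red}

In this section we prove Theorem~\ref{thm.red}. We find the points of $X$ using Rosenberg's spectral objects \cite{Ros}, in the form given to them by Gabber \cite{Bra}. Where their argument pushes sheaves forward from affine opens, we use reduced closures of graphs. Throughout, $X$ is a scheme with nilradical $\cN$, and all objects and subobjects are taken in $\QCoh(X)$.

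\begin{definition}\label{defn.spectral}
Write $M\prec N$ if $M$ is a subquotient of a direct sum of copies of $N$. This relation is transitive. An object $M$ is \emph{spectral} if it is nonzero and $M\prec N$ for every nonzero subobject $N\subseteq M$. It is \emph{residual} if it is spectral and indecomposable, and every monomorphism from $M$ to a spectral object splits.

An object $M$ is \emph{cogenerated} by a family of objects if no nonzero subobject of $M$ is killed by all morphisms from $M$ to members of the family.
\end{definition}

\begin{remark}\label{rem.ann}
Let $U\subseteq X$ be open and suppose that $M\prec N$. Any function on $U$ that kills $N|_U$ also kills $M|_U$. In particular, if $M$ is spectral and $M|_U\neq0$, then every nonzero subobject of $M$ has nonzero restriction to $U$.
\end{remark}

\begin{lemma}\label{lem.spectral}
If $N$ is a nonzero subobject of a direct sum of copies of $\cK_x$, then $\cK_x\prec N$. Consequently, every nonzero direct sum of copies of $\cK_x$ is spectral.
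\end{lemma}

\begin{proof}
Replacing $N$ by its image under a suitable projection, we may assume that $0\neq N\subseteq\cK_x$. On an affine open $U$, the module $\cK_x(U)$ is $\kappa(x)$ if $x\in U$ and is zero otherwise. It follows that $N$ has nonzero stalk at $x$, and hence that $N(U)\neq0$ for every affine open $U$ containing $x$. Therefore $\cK_x=\sum_{c\in\kappa(x)}cN$, which is a quotient of a direct sum of copies of $N$.
\end{proof}

The next lemma is our substitute for quasi-separatedness.

\begin{lemma}\label{lem.graph}
Let $U\subseteq X$ be open and let $s$ be a regular function on $U_\red$. There is a quasi-coherent sheaf $\cF$ on $X$, generated by two global sections $u$ and $v$, such that $u$ induces an isomorphism $\cO_{U_\red}\cong\cF|_U$ and $v|_U=s\cdot u|_U$.
\end{lemma}

\begin{proof}
The graph of $s$ is a reduced closed subscheme of $U\times\bA^1$, isomorphic to $U_\red$. Let $\Gamma$ be its closure in $X\times\bA^1$, with the reduced structure. Then $\Gamma\cap(U\times\bA^1)$ is the graph. The projection $\pi:\Gamma\to X$ is affine, so $\pi_*\cO_\Gamma$ is quasi-coherent. Let $u$ be its section $1$, let $v$ be the coordinate on $\bA^1$, and let $\cF$ be the image of $(u,v):\cO_X^{\oplus2}\to\pi_*\cO_\Gamma$.
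\end{proof}

\begin{proposition}\label{pr.points}
Suppose that $\cN$ is locally nilpotent. Then $x\mapsto\cK_x$ is a bijection from the points of $X$ to the isomorphism classes of residual objects.
\end{proposition}

\begin{proof}
Let $M$ be spectral. Choose an affine open $U=\Spec A$ such that $M|_U\neq0$ and $\cN|_U$ is nilpotent.

\step{1}{The nilradical kills $M$.}

For large $j$, the subobject $\cN^jM$ vanishes on $U$, and so is zero by Remark~\ref{rem.ann}. Let $j\geq0$ be maximal with $\cN^jM\neq0$. Then $\cN$ kills $\cN^jM$, and $M\prec\cN^jM$. Thus $\cN$ kills $M$.

\step{2}{The object $M$ embeds in a direct sum of copies of some $\cK_x$.}

Let $s\in A$, and apply Lemma~\ref{lem.graph} to its image in $A_\red$. Let $N$ be the kernel of $\id\otimes v:M\to M\otimes\cF$. By Step 1, $N|_U$ is the kernel of multiplication by $s$ on $M|_U$. If $N=0$, then $s$ acts injectively on $M(U)$. Otherwise $M\prec N$, and $s$ kills $M(U)$ by Remark~\ref{rem.ann}.

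It follows that the annihilator $\mathfrak p$ of $M(U)$ is prime, and that $M(U)$ is torsion-free over $A/\mathfrak p$. Let $x\in U$ be the point corresponding to $\mathfrak p$. The natural map $M\to i_{x*}i_x^*M$ is injective on $U$, so its kernel is zero by Remark~\ref{rem.ann}. Its target is a direct sum of copies of $\cK_x$.

\step{3}{The residual objects are the $\cK_x$.}

Suppose that $M$ is residual. The target of the embedding in Step 2 is spectral by Lemma~\ref{lem.spectral}, so the embedding splits. By Lemma~\ref{lem.residue}(2), an indecomposable summand of a direct sum of copies of $\cK_x$ is isomorphic to $\cK_x$.

Conversely, $\cK_x$ is spectral and indecomposable. Let $\cK_x\to M$ be a monomorphism with $M$ spectral, and embed $M$ in a direct sum of copies of some $\cK_{x'}$. Lemma~\ref{lem.residue}(3) forces $x'=x$. The composite monomorphism then splits by Lemma~\ref{lem.residue}(2), and restricting a retraction to $M$ splits $\cK_x\to M$. So $\cK_x$ is residual. Finally, distinct points give non-isomorphic objects by Lemma~\ref{lem.residue}(3).
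\end{proof}

Once the objects $\cK_x$ are known, the topology and the reduced structure sheaf can be read off without any hypothesis on $X$.

\begin{lemma}\label{lem.topology}
A point $x$ lies in the closure of a subset $T\subseteq X$ if and only if $\cK_x\prec M$ for some object $M$ cogenerated by $\{\cK_z\}_{z\in T}$.
\end{lemma}

\begin{proof}
Let $C$ be the closure of $T$ with its reduced structure, and let $\cI$ be its ideal sheaf. A local section of $\cO_C$ that vanishes at every point of $T$ in its domain is zero, so $\cO_C$ is cogenerated by $\{\cK_z\}_{z\in T}$. If $x\in C$, then $\cO_C\to\cK_x$ has nonzero image, and $\cK_x\prec\cO_C$ by Lemma~\ref{lem.spectral}.

Conversely, let $M$ be cogenerated by $\{\cK_z\}_{z\in T}$. Every morphism $M\to\cK_z$ with $z\in T$ kills $\cI M$, so $\cI M=0$. If $\cK_x\prec M$, then $\cI$ kills $\cK_x$, which means that $x\in C$.
\end{proof}

A regular function on a reduced scheme is determined by its values in the residue fields. We may therefore regard $\cO_{X_\red}$ as a subsheaf of the sheaf of rings $U\mapsto\prod_{x\in U}\operatorname{End}(\cK_x)$.

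\begin{lemma}\label{lem.functions}
Let $U\subseteq X$ be open. A family $s=(s_x)\in\prod_{x\in U}\operatorname{End}(\cK_x)$ belongs to $\cO_{X_\red}(U)$ if and only if the following holds. For every object $M$ there is an epimorphism $(u,v):M\oplus M\to M'$ such that, for all $x\in U$:
\begin{enumerate}
\item composition with $u$ is a bijection $\hom(M',\cK_x)\to\hom(M,\cK_x)$;
\item $h\circ v=s_x\circ h\circ u$ for every $h:M'\to\cK_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.residue}(1), the two conditions say that the map on fibers $u(x):M(x)\to M'(x)$ is an isomorphism and that $v(x)=s_x\,u(x)$.

If $s$ is a regular function on $U_\red$, take $M'=M\otimes\cF$, with $\cF$, $u$ and $v$ as in Lemma~\ref{lem.graph}.

Conversely, apply the condition to $M=\cO_X$. Then $M'$ is generated by the two global sections $u$ and $v$, and $u(x)$ is a basis of $M'(x)$ for every $x\in U$. By Nakayama's lemma, $u$ generates $M'|_U$. So locally on $U$ we can write $v=gu$ for a regular function $g$, and then $g(x)=s_x$ at every point. Thus $s$ lies locally, and hence globally, in the subsheaf $\cO_{X_\red}$.
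\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.red}]
Let $\Psi:\QCoh(X)\to\QCoh(Y)$ be an equivalence. It is additive and exact, and it preserves direct sums. So it preserves all the notions of Definition~\ref{defn.spectral}.

By Proposition~\ref{pr.points}, there is a bijection $\psi:X\to Y$ with $\Psi(\cK_x)\cong\cK_{\psi(x)}$. By Lemma~\ref{lem.topology}, $\psi$ is a homeomorphism. The equivalence induces isomorphisms of fields $\operatorname{End}(\cK_x)\cong\operatorname{End}(\cK_{\psi(x)})$. These do not depend on the chosen isomorphisms of objects, because the fields are commutative. By Lemma~\ref{lem.functions}, they identify $\cO_{X_\red}(U)$ with $\cO_{Y_\red}(\psi(U))$ for every open $U$, compatibly with restriction. We obtain an isomorphism of ringed spaces, and hence of schemes, $X_\red\cong Y_\red$.
\end{proof}

\begin{thebibliography}{BCJ15}

\bibitem[Ant16]{Ant}
B.~Antieau, \emph{A reconstruction theorem for abelian categories of twisted sheaves}, J. Reine Angew. Math. \textbf{712} (2016), 175--188.

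\bibitem[Bra18]{Bra}
M.~Brandenburg, \emph{Rosenberg's reconstruction theorem}, Expo. Math. \textbf{36} (2018), 98--117.

\bibitem[BC14]{BC}
M.~Brandenburg and A.~Chirvasitu, \emph{Tensor functors between categories of quasi-coherent sheaves}, J. Algebra \textbf{399} (2014), 675--692.

\bibitem[BCJ15]{BCJ}
M.~Brandenburg, A.~Chirvasitu and T.~Johnson-Freyd, \emph{Reflexivity and dualizability in categorified linear algebra}, Theory Appl. Categ. \textbf{30} (2015), 808--835.

\bibitem[CG15]{CG}
J.~Calabrese and M.~Groechenig, \emph{Moduli problems in abelian categories and the reconstruction theorem}, Algebr. Geom. \textbf{2} (2015), 1--18.

\bibitem[Gab62]{Gab}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem[Pie67]{Pie}
R.~S. Pierce, \emph{Modules over commutative regular rings}, Mem. Amer. Math. Soc. \textbf{70} (1967).

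\bibitem[Ros98]{Ros}
A.~L. Rosenberg, \emph{The spectrum of abelian categories and reconstruction of schemes}, in: Rings, Hopf algebras, and Brauer groups, Lecture Notes in Pure and Appl. Math. \textbf{197}, Dekker, New York, 1998, 257--274.

\bibitem[Spe50]{Spe}
E.~Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugal. Math. \textbf{9} (1950), 131--140.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, chapters ``Schemes'' and ``Morphisms of Schemes'', \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
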